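# A computation of the canonical rings of potentially Barsotti–Tate deformation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite extension of $\mathbb Q_p$, with $p$ odd. We compute the canonical sheaf of Kisin's resolution of a potentially Barsotti–Tate deformation ring, in any dimension and for any tame type that is scalar or multiplicity free. This sheaf is always generated by its sections, and it is ample outside an explicit list of degenerate types. In the ample case the resolution is the canonical model of the deformation ring, so the abstract ring determines the Kisin variety.

As a corollary, a normalized Barsotti–Tate deformation ring is Gorenstein if and only if its Kisin variety is finite. In dimension two this gives a converse to the complete intersection theorem of Wiles and Taylor–Wiles.

**Contents.** Introduction. 1. Motivations: the canonical ring of a deformation ring. 2. Tools from $p$-adic Hodge theory and local models. 3. Method of computation of the canonical ring. 4. Applications of the method.

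## Introduction

Potentially Barsotti–Tate deformation rings are the local input to modularity lifting theorems in weight two. Their equations are rarely known. Following Kisin [Ki3], one studies such a ring $R$ through a projective morphism $\mathcal{GR}\to\operatorname{Spec}R$ that is an isomorphism after inverting $p$. The singularities of $\mathcal{GR}$ are those of a local model. Its closed fibre $\overline{\mathcal{GR}}$, the *Kisin variety*, parametrizes finite flat models of the residual representation $\bar\rho$.

Caruso, David and Mézard [CDM1] found that $R$ and $\overline{\mathcal{GR}}$ vary together. For irreducible two-dimensional representations of $G_{\mathbb Q_{p^2}}$, apart from some exceptional cases, a point corresponds to the equation $XY+p$ and a projective line to $XY+p^2$. They conjectured in [CDM2] that a combinatorial invariant encoding the Kisin variety determines the ring. Le Hung, Mézard and Morra [LMM] proved this for unramified $K$ of degree $f$ and $p>16f+7$. These results rest on explicit equations, in dimension two and over unramified fields.

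The purpose of this work is to explain the relation in every dimension and over every $p$-adic field. We attach to the abstract algebra $R$ a graded ring $\mathcal K(R)$ of integral pluricanonical forms, and we compute it. A tame type $\tau$ cuts a circle into arcs at each embedding of the residue field, and we call some of these arcs *critical* (§1.3). Every arc of length greater than $1/p$ is critical.

**Theorem 1** (*cf.* Theorem 3.3.1 and Corollary 4.1.1). *Let $K/\mathbb Q_p$ be finite with $p>2$, let $\bar\rho:G_K\to \mathrm{GL}_n(k_E)$ be continuous, and let $\tau$ be a tame type that is scalar or multiplicity free. The canonical sheaf of $\mathcal{GR}$ is invertible and generated by its sections, and its section ring is $\mathcal K(R)$. If all arcs are critical, for instance if $\tau$ is scalar, then*
$$\mathcal{GR}=\operatorname{Proj}\mathcal K(R),\qquad \overline{\mathcal{GR}}=\operatorname{Proj}\big(\mathcal K(R)\otimes_Rk_E\big).$$
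*In particular, for such types, isomorphic deformation rings have isomorphic Kisin varieties.*

In the remaining cases, $\operatorname{Proj}\mathcal K(R)$ is obtained from $\mathcal{GR}$ by forgetting the lattices attached to the non-critical arcs. In the setting of [CDM1] and [CDM2], the ring still determines the number of points of the Kisin variety having any given number of factors of genre II (Theorem 4.1.2).

The positivity of the canonical sheaf constrains the singularities of $R$.

**Theorem 2** (*cf.* Theorem 4.2.1, Corollaries 4.2.2 and 4.3.1). *Let $\tau$ be scalar.*

- *The normalization of $R$ is Gorenstein if and only if $\overline{\mathcal{GR}}$ is finite.*
- *In dimension two and regular weight, $R$ is Gorenstein if and only if it is a complete intersection, if and only if $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$.*
- *A minimal two-dimensional Barsotti–Tate deformation ring over a totally real field, finite over $\mathbb Z_p$ and as in §4.3, is a complete intersection if and only if the Kisin variety is $\operatorname{Spec}k_E$ at every place above $p$.*

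The closest earlier results on the Gorenstein property are in dimension two. Snowden [Sn] treats ordinary rings, and [LMM] and Kansal–Savoie [KS] treat unramified fields. Example 4.2.3 shows that a Gorenstein assertion in [LMM] needs an additional hypothesis. We do not treat wild types, nor non-scalar types with a repeated character. For the latter the local models are usually not Gorenstein; see Peng [Pe].

Several ingredients are borrowed. The comparison with local models is due to Kisin [Ki3], Pappas–Rapoport [PR3] and Caraiani–Levin [CL], and splitting models come from [PR2]. Formula (3) below is a Galois analogue of the Kodaira–Spencer isomorphism, which Diamond [Di] established for Hilbert modular varieties of Iwahori level. The logarithmic form of §2.3 is familiar from positroid varieties [KLS]. Testing forms on valuations is in the spirit of [MN], and the use of volumes in §4.1 follows Weil and Batyrev [Ba].

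The plan is as follows. Part 1 defines $\mathcal K(R)$ and the critical arcs. Part 2 recalls Breuil–Kisin theory and computes the canonical sheaf of the local models. Part 3 computes the canonical sheaf of the resolution and identifies its sections. Part 4 draws the consequences.

## 1. Motivations: the canonical ring of a deformation ring

### 1.1. Notation

Let $p>2$. Let $K/\mathbb Q_p$ have residue field $k$, residue degree $f$, ramification index $e$ and uniformizer $\pi$. Let $\tau$ be an $n$-dimensional tame inertial type, **scalar or multiplicity free**. Choose $N$ prime to $p$ and divisible by the orders of the characters of $\tau$, and put $L=K(\mu_N,\pi^{1/N})$.

Let $E/\mathbb Q_p$ be a finite extension containing the conjugates of $L$, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k_E$. Number the embeddings $\sigma_j:k\to k_E$ by $j\in\mathbb Z/f$, so that $\sigma_{j-1}=\sigma_j^p$. The embeddings $K\to E$ above $\sigma_j$ are indexed by $(j,s)$ with $1\le s\le e$, and $a_{j,s}$ is the corresponding image of $\pi$. A Hodge type is a family $\mathbf r=(r_{j,s})$ of integers in $[0,n]$.

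Fix $\bar\rho:G_K\to\mathrm{GL}_n(k_E)$. Let $R$ be the reduced $\mathcal O$-flat quotient of its universal lifting ring that parametrizes potentially Barsotti–Tate lifts of type $(\mathbf r,\tau)$. The labels are normalized in Theorem 2.1.2. We assume $R\neq0$. By [Ki2, Theorem 3.3.8], $R[1/p]$ is formally smooth over $E$ of dimension
$$d=n^2+\sum_{j,s}r_{j,s}(n-r_{j,s}).$$
We write $\tilde R\subset R[1/p]$ for the normalization of $R$.

### 1.2. Integral pluricanonical forms

Let $X$ be of finite type over a quotient of $\mathcal O[[t_1,\dots,t_m]]$. Locally $X=\operatorname{Spec}\mathcal O[[t]][x]/I$. We let $\Omega_X$ be the coherent sheaf generated by the $dt_i$ and $dx_i$ modulo $dI$.

Every $\mathcal O$-derivation with values in a $\varpi$-adically separated module factors through $\Omega_X$. Indeed, $\mathcal O[[t]]/\varpi^b$ is generated over $\mathcal O$ by the $t_i$ and the $p^b$-th powers. In particular, $\Omega_R$ depends only on the abstract $\mathcal O$-algebra $R$.

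Suppose that $X$ is normal and $\mathcal O$-flat, and that $\Omega_X$ is locally free outside codimension two. We then put $\omega_X=(\det\Omega_X)^{\vee\vee}$. By adjunction, this is the dualizing sheaf.

**Definition 1.2.1.** A *test ring* is an $\mathcal O$-algebra $B$ that is a discrete valuation ring with uniformizer $\varpi$. An element $\eta\in(\bigwedge^d\Omega_R[1/p])^{\otimes m}$ is *integral* if
$$\big\langle \eta,(\partial_1\wedge\dots\wedge\partial_d)^{\otimes m}\big\rangle\in B$$
for every test ring $B$, every $\mathcal O$-algebra map $R\to B$, and all $\mathcal O$-derivations $\partial_1,\dots,\partial_d$ of $B$. The integral elements form a module $\mathcal K_m(R)$. The *canonical ring* is $\mathcal K(R)=\bigoplus_{m\geq0}\mathcal K_m(R)$.

Since $B[1/p]^\times=\varpi^{\mathbb Z}B^\times$, every $\mathcal O$-derivation $\partial$ of a test ring satisfies
$$\partial g/g\in B\qquad\text{for all } g\in B[1/p]^\times. \tag{1}$$

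**Remark 1.2.2.** Every map $R\to B$ extends to $\tilde R$, so $\mathcal K(R)$ depends only on $\tilde R$. By [dJ, 7.3.6], it therefore depends only on the rigid generic fibre of $\operatorname{Spf}R$.

### 1.3. The arcs of a type

Extend $\sigma_j$ to the residue field of $L$. The action of inertia on $\pi^{1/N}$ then gives a character $\omega_j:I_K\to\mathcal O^\times$. Write $\tau=\bigoplus_{t\in T_j}\omega_j^t$. The multiset $T_j\subset\mathbb Z/N$ does not depend on the extension, and $T_j=pT_{j-1}$.

**Definition 1.3.1.** An *arc* at $j$ is a connected component $\alpha$ of the complement of $\frac1NT_j$ in $\mathbb R/\mathbb Z$. Its *weight* is
$$w(\alpha)=\#\Big\{(t,i)\ :\ t\in T_j,\ 1\le i\le p-1,\ \frac tN+\frac ip\in\alpha\Big\},$$
where $t$ is counted with multiplicity. The arc is *critical* if $w(\alpha)>0$.

A scalar type has one arc at each $j$, of weight $n(p-1)$. For $n=2$, an arc is non-critical exactly when its length is less than $1/p$. For the types $\eta\oplus\eta'$ of [CDM1], the non-critical arcs correspond to the base $p$ digits of $\eta/\eta'$ that equal $0$ or $p-1$.

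## 2. Tools from $p$-adic Hodge theory and local models

### 2.1. Reminders on Breuil–Kisin theory

#### Descent data as gradings

Let $A$ be a finitely generated $\mathcal O$-algebra in which $\varpi$ is nilpotent. Grade $A[[u]]$ by $\mathbb Z/N$ with $\deg u=1$. Put $v=u^N$ and $E_j=\prod_s(v-a_{j,s})$.

A *graded module* is a projective $A[[u]]$-module $\mathfrak M=\bigoplus_c\mathfrak M^{(c)}$ of rank $n$ with a compatible $\mathbb Z/N$-grading. Locally on $A$ it has a homogeneous basis, and the multiset of degrees is its *type*. We grade the pullback $\varphi^*\mathfrak M$ along $u\mapsto u^p$ by $\deg(u^i\otimes x)=i+p\deg x$.

If $\mathfrak M'\subset\mathfrak M$ are graded modules that agree after inverting $u$, then $\mathfrak M/\mathfrak M'$ is finite projective over $A$. Conversely, a graded submodule with such a quotient, killed by a power of $u$, is projective. If the quotient has the same rank in every degree, then the two modules have the same type, by the snake lemma for multiplication by $u$.

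A Breuil–Kisin module of height at most one over $L$, with descent data to $K$, amounts to graded modules $(\mathfrak M_j)_{j\in\mathbb Z/f}$ with graded inclusions
$$E_j\mathfrak M_j\subset\varphi^*\mathfrak M_{j-1}\subset\mathfrak M_j .$$
To see this, decompose along the embeddings of the residue field of $L$ and grade each component by the action of inertia. The Frobenius element fixing $\pi^{1/N}$ identifies the graded components lying above a given $j$. We always require $\mathfrak M_j$ to have type $T_j$.

#### Galois representations

Call a finite representation of $G_K$ *$L$-flat* if its restriction to $G_L$ comes from a finite flat group scheme. Let $K_\infty=K(\pi^{1/p^\infty})$. Let $\mathbb D(V)$ be the étale $\varphi$-module with descent data attached covariantly to $V(-1)|_{G_{K_\infty}}$.

**Theorem 2.1.1** (Breuil, Kisin). *Let $A$ be a local $\mathcal O$-algebra of finite cardinality. On $L$-flat representations that are free over $A$, the functor $\mathbb D$ is fully faithful and commutes with base change. For every Breuil–Kisin module $\mathfrak M$ over $A$, its essential image contains $\mathfrak M[1/u]$.*

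For $L=K$, see [Ki1, Theorem 2.3.5], [Br, Theorem 3.4.3] and [Ki3, Lemma 1.2.7]. In general, the action of $G_{LK_\infty}$ extends uniquely to a flat action of $G_L$. Each $g\in G_{K_\infty}$ is a $G_{LK_\infty}$-isomorphism from this action to its $g$-conjugate, hence a $G_L$-isomorphism. The two actions therefore glue on $G_K=G_LG_{K_\infty}$; compare [CEGS1, §2.3].

Let $(R^{\rm fl},\mathfrak m)$ be the quotient of the universal lifting ring of $\bar\rho$ that classifies $L$-flat lifts.

**Theorem 2.1.2** (Kisin). *There is a projective $R^{\rm fl}$-scheme $\mathcal L$ whose points in a finitely generated $R^{\rm fl}/\mathfrak m^i$-algebra $A$ are the Breuil–Kisin lattices in the universal étale $\varphi$-module over $A$. The map $\mathcal L[1/p]\to\operatorname{Spec}R^{\rm fl}[1/p]$ is a closed immersion, and its closed points are the potentially Barsotti–Tate lifts of type $\tau$. At such a point, $r_{j,s}$ is the dimension of the $a_{j,s}$-eigenspace of $v$ on $(\mathfrak M_j/\varphi^*\mathfrak M_{j-1})^{(c)}[1/p]$, for any $c$.*

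This follows from [Ki2, 1.3, 1.5.1 and 1.6.4] and [Ki1], applied over $L$. One restricts to the closed locus where the lattice is stable under the descent data and has the given type; see also [CL, §5].

The *Kisin resolution* $\mathcal{GR}$ is the closure of $\operatorname{Spec}R[1/p]$ in $\mathcal L$. The *Kisin variety* is the scheme $\overline{\mathcal{GR}}=\mathcal{GR}\otimes_Rk_E$, which need not be reduced. We say *special fibre* for reduction modulo $\varpi$, and *closed fibre* for reduction modulo $\mathfrak m$.

### 2.2. Determinant line bundles

For a projective $R^{\rm fl}$-scheme $X$, put $X_i=X\otimes R^{\rm fl}/\mathfrak m^i$. We use Grothendieck's existence theorem to identify coherent sheaves on $X$ with compatible systems on the $X_i$. An open subset containing $X_1$ is all of $X$.

**Lemma 2.2.1.** *A line bundle $\ell$ that is trivial (resp. globally generated) on every $X_i$ is trivial (resp. globally generated) on $X$.*

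*Proof.* The groups $H^0(X_i,\ell)$ are finite, with inverse limit $H^0(X,\ell)$. For large $i$, the groups $H^0(X_i,\ell)$ and $H^0(X,\ell)$ thus have the same image in $H^0(X_1,\ell)$. Sections that generate along $X_1$ generate everywhere. ∎

Choose a homogeneous basis of the $j$-th component of the universal étale $\varphi$-module, and let $\mathfrak N_j$ be the lattice it spans. On $\mathcal L_i$, for large $b$, put
$$\ell_j(c)=\det\,(v^{-b}\mathfrak N_j/\mathfrak M_j)^{(c)}.$$
The basis identifies these bundles for different $b$, so they define a line bundle on $\mathcal L$. On each $\mathcal L_i$, it is the pullback of the Plücker bundle under the map to a Grassmannian that records $\mathfrak M_j^{(c)}$. It is therefore globally generated.

If $c\notin T_j$, then $u:\mathfrak M_j^{(c-1)}\to\mathfrak M_j^{(c)}$ is bijective. Hence $\ell_j(c)$, and the lattice $\mathfrak M_j^{(c)}$ up to a power of $u$, depend only on the arc $\alpha$ containing $(\frac cN,\frac{c+1}N)$. We denote them by $\ell(\alpha)$ and $\mathfrak M^\alpha$. Taking all arcs at all $j$, set
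$$\mathcal N=\bigotimes_\alpha\ell(\alpha)^{\otimes w(\alpha)},\qquad \mathcal{GR}^\flat=\operatorname{Proj}\bigoplus_{m\geq 0}H^0(\mathcal{GR},\mathcal N^{\otimes m}).$$

Since $\mathcal N$ is globally generated, this section ring is finitely generated, and there is a morphism $\mathcal{GR}\to\mathcal{GR}^\flat$ with connected fibres. It contracts a curve of $\overline{\mathcal{GR}}$ exactly when $\mathfrak M^\alpha$ is constant on that curve for every critical $\alpha$.

The lattices $\mathfrak M^\alpha$ together determine $\mathfrak M$. So if all arcs are critical, then $\mathcal N$ is ample and $\mathcal{GR}^\flat=\mathcal{GR}$.

### 2.3. The canonical sheaf of a local model

Fix $(j,s)$ and write $T,a,r$ for $T_j,a_{j,s},r_{j,s}$. Let $\Lambda$ be the free graded $\mathcal O[u]/(v-a)$-module of type $T$. Its group $H$ of graded automorphisms is open in $\mathbb A^{n^2}_{\mathcal O}$ and has generic fibre $\mathrm{GL}_n$. In particular, $H$ acts trivially on $\det\operatorname{Lie}H$.

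Let $\mathbf M$ be the scheme of graded submodules $F\subset\Lambda$ such that each $F^{(c)}$ is locally a direct summand of rank $r$. Its generic fibre is the Grassmannian $\mathrm{Gr}(r,n)$. If $\tau$ is scalar, $\mathbf M$ is the Grassmannian over $\mathcal O$.

If $\tau$ is multiplicity free, the $\Lambda^{(t)}$ with $t\in T$ form the standard chain
$$\Lambda_i=\langle a^{-1}e_1,\dots,a^{-1}e_i,e_{i+1},\dots,e_n\rangle,\qquad 0\le i\le n-1,$$
and $\mathbf M=\{(F_i)\}$ is the Iwahori local model. By Görtz [Gö], it is flat with reduced special fibre, hence normal. The components of its special fibre are indexed by the $r$-element subsets $I\subset[1,n]$. The $I$-th component contains the point where every $F_i$ is the coordinate subspace indexed by $I$.

**Proposition 2.3.1.** *There is an $H$-equivariant isomorphism*
$$\omega_{\mathbf M}\simeq(\det\Lambda^{(0)})^{\otimes-r}\otimes\bigotimes_{t\in T}\det F^{(t)} .$$
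*Locally, $\omega_{\mathbf M}$ has a generator $h\,\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_m}{g_m}$, where $h$ is regular and the $g_i$ are nonzero rational functions.*

*Proof.* The Grassmannian case is standard, and the cases $r=0,n$ are trivial. Consider the Iwahori case with $0<r<n$.

Let $P=\sum_JP_Je_J$ be the Plücker vector. Where $P_I\ne0$, the subspace $F$ has a basis $e_k+\sum_{l\notin I}x_{kl}e_l$ with $k\in I$. The standard isomorphism $(\det F)^{\otimes n}\simeq\omega_{\rm Gr}$ sends $(P/P_I)^{\otimes n}$ to $\pm\omega_I$, where $\omega_I=\bigwedge dx_{kl}$. It is equivariant after twisting by $\det^{-r}$. Let $\theta$ be $a^{r(r-1)/2}$ times this isomorphism.

Let $U_I\subset\mathbf M$ be the open set where each $F_i$ is a graph over the coordinate subspace $I$. In the basis of $\Lambda_i$, the coordinates of $F_i$ are $a^{[l\le i]-[k\le i]}x_{kl}$. Thus $U_I$ is the affine space with coordinates $y_{kl}=x_{kl}/a$ for $k<l$ and $y_{kl}=x_{kl}$ for $k>l$.

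Put $\nu=\sum_{k\in I}(n-k)$. The bundle $\bigotimes_i\det F_i$ is generated on $U_I$ by $a^{-\nu}(P/P_I)^{\otimes n}$. There are $\nu-r(r-1)/2$ pairs $k<l$ with $k\in I$ and $l\notin I$. So $\theta$ sends this generator to $\pm\bigwedge dy_{kl}$. The $U_I$ and the generic fibre cover $\mathbf M$ outside codimension two, which proves the first assertion.

For the second, let $J_i=\{i+1,\dots,i+r\}$ modulo $n$. Take $I=J_0$ and reverse the order of the columns of the matrix $(x_{kl})$. Let $\Delta_{b,c}$ be the minor of size $\min(b,c)$ formed from consecutive rows and columns, with lower right corner $(b,c)$.

The Jacobian matrix of the $\Delta_{b,c}$ is triangular, with diagonal entries $\Delta_{b-1,c-1}$, empty minors being $1$. The minors with $b=r$ or $c=n-r$ are the $\pm P_{J_i}/P_{J_0}$ for $1\le i\le n-1$. Hence
$$\Theta:=\bigwedge_{b,c}\frac{d\Delta_{b,c}}{\Delta_{b,c}}=\pm\frac{P_{J_0}^n}{\prod_{i=0}^{n-1}P_{J_i}}\ \omega_{J_0}.$$

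Near any point of $\mathbf M$, choose generators $\gamma_iP$ of $\det F_i$. The function $h_i=\gamma_iP_{J_i}a^{\#(J_i\cap[1,i])}$ is a coordinate of $\gamma_iP$ in $\bigwedge^r\Lambda_i$, so it is regular. Moreover
$$\sum_{i=0}^{n-1}\#(J_i\cap[1,i])=\sum_{i=0}^{n-1}\max(0,i+r-n)=\frac{r(r-1)}2 .$$
Therefore $\theta(\bigotimes_i\gamma_iP)=\pm(\prod_ih_i)\,\Theta$. ∎

## 3. Method of computation of the canonical ring

We first replace $\mathcal{GR}$ by a scheme $Y$ modelled on a product of the schemes of §2.3. We then compute $\omega_Y$ and identify its sections.

### 3.1. The splitting resolution

Put $Q_j=\mathfrak M_j/\varphi^*\mathfrak M_{j-1}$, a graded vector bundle on $\mathcal L$. Let $Y$ be the projective $\mathcal L$-scheme classifying, for each $j$, a filtration of $Q_j$ in $e$ steps by graded $u$-stable subbundles. We require the $s$-th quotient to be killed by $v-a_{j,s}$ and to have rank $r_{j,s}$ in every degree. Over each $Y_i$, this gives graded modules of type $T_j$:
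$$\varphi^*\mathfrak M_{j-1}=\mathfrak M_{j,0}\subset\mathfrak M_{j,1}\subset\dots\subset\mathfrak M_{j,e}=\mathfrak M_j .$$
Define
$$\Lambda_{j,s}=\frac{\mathfrak M_{j,s-1}}{(v-a_{j,s})\mathfrak M_{j,s-1}}\ \supset\ F_{j,s}=\frac{(v-a_{j,s})\mathfrak M_{j,s}}{(v-a_{j,s})\mathfrak M_{j,s-1}}\simeq\frac{\mathfrak M_{j,s}}{\mathfrak M_{j,s-1}} .$$

From now on, $H$ and $\mathbf M$ denote the products over all $(j,s)$ of the objects of §2.3. Trivializations of the $\Lambda_{j,s}$ form a Zariski locally trivial $H$-torsor $q:\tilde Y\to Y$. The $F_{j,s}$ define an equivariant map $g:\tilde Y\to\mathbf M$.

**Lemma 3.1.1.** *At every closed point of the closed fibre of $\tilde Y$, the map $g$ is formally smooth on completed local rings.*

*Proof.* Let $A\to A/I$ be a surjection of local $\mathcal O$-algebras of finite cardinality. Take an $A/I$-point of $\tilde Y$ and a lift $(F'_{j,s})\in\mathbf M(A)$ of its image.

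Choose graded lifts $\mathfrak M'_j$ of the $\mathfrak M_j$, and put $\mathfrak M'_{j,0}=\varphi^*\mathfrak M'_{j-1}$. Given $\mathfrak M'_{j,s-1}$, lift the trivialization of its reduction modulo $v-a_{j,s}$. Define $(v-a_{j,s})\mathfrak M'_{j,s}$ as the inverse image of $F'_{j,s}$. Finally, choose graded isomorphisms $\mathfrak M'_{j,e}\simeq\mathfrak M'_j$ lifting the identity.

We obtain a Breuil–Kisin module over $A$ with the required filtrations and trivializations. By Theorem 2.1.1, it comes from an $L$-flat deformation of the given representation. Lifting the basis of that representation gives the desired $A$-point. ∎

**Proposition 3.1.2.** *The schemes $Y$ and $\mathcal{GR}$ are normal and $\mathcal O$-flat, with reduced special fibre and generic fibre $\operatorname{Spec}R[1/p]$. If $\tau$ is scalar, $\mathcal{GR}$ is Cohen–Macaulay with normal special fibre. If in addition $n=2$ and all $r_{j,s}=1$, it is a local complete intersection.*

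*Proof.* By Lemma 3.1.1 and excellence, $Y$ is flat, with reduced special fibre and regular generic fibre. It is therefore normal.

After inverting $p$, the bundle $Q_j$ splits into eigenspaces for $v$, so $Y[1/p]$ is open and closed in $\mathcal L[1/p]$. By Theorem 2.1.2, it is a reduced closed subscheme of $\operatorname{Spec}R^{\rm fl}[1/p]$ with the same closed points as $\operatorname{Spec}R[1/p]$. The two are therefore equal, and $\mathcal{GR}$ is the scheme-theoretic image of $Y$.

For $\mathcal{GR}$ we argue as in [Ki3, 2.4.6] and [CL]. Work on the open and closed part of $\mathcal L$ where each $Q_j^{(c)}$ has rank $\sum_sr_{j,s}$. Trivialize $\varphi^*\mathfrak M_{j-1}/E_j$ and record the image of $E_j\mathfrak M_j$ in it. The proof of Lemma 3.1.1, with one step in place of $e$, shows that the resulting map to the scheme of such submodules is formally smooth.

The scheme $Y$ is the pullback of the splitting model of [PR2], and scheme-theoretic images commute with flat base change. So, up to power series variables, the completed local rings of $\mathcal{GR}$ are those of the image of the splitting model, which is the flat local model.

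That model has reduced special fibre [PR2, §7]. At maximal parahoric level, it is Cohen–Macaulay with normal special fibre ([PR1]; see [Ki3, 2.2.2]). For $n=2$ and $r_{j,s}=1$ at that level, it is the local complete intersection of Deligne–Pappas [DP]. ∎

### 3.2. Computation of the canonical sheaf

By Lemma 3.1.1, the sequence
$$0\to g^*\Omega_{\mathbf M}\to\Omega_{\tilde Y}\to\Omega_{\tilde Y/\mathbf M}\to0 \tag{2}$$
is exact, with locally free last term, near the closed fibre. By equivariance, the same holds everywhere. The lemma also shows that generic points of the special fibre of $\tilde Y$ map to generic points of the special fibre of $\mathbf M$. Thus $\Omega_Y$ is free of rank $d$ at every point of codimension at most one.

Let $\mathcal T$ be the vector bundle on $Y$ that descends the dual of $\Omega_{\tilde Y/\mathbf M}$. Take determinants in (2) outside codimension two. Using Proposition 2.3.1 and the triviality of $\det\operatorname{Lie}H$, we find that $\omega_Y$ is invertible and
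$$\omega_Y\simeq(\det\mathcal T)^{-1}\otimes\bigotimes_{j,s}(\det\Lambda_{j,s}^{(0)})^{\otimes-r_{j,s}}\otimes\bigotimes_j\bigotimes_{t\in T_j}\det Q_j^{(t)} .$$
We now show that the first two factors are trivial. By Lemma 2.2.1, we may work on a fixed $Y_i$.

**Lemma 3.2.1.** *The bundles $\det\Lambda_{j,s}^{(0)}$ are trivial.*

*Proof.* Work over an affine open $\operatorname{Spec}A$. The Fitting ideal over $A[[v]]$ of $(\mathfrak M_{j,s}/\mathfrak M_{j,s-1})^{(0)}$ is $(v-a_{j,s})^{r_{j,s}}$. The two modules have the same type, so
$$\textstyle\bigwedge^n\mathfrak M_{j,s-1}=(v-a_{j,s})^{r_{j,s}}\bigwedge^n\mathfrak M_{j,s}.$$
It thus suffices to find a homogeneous generator of $\mathfrak D_j=\bigwedge^n\mathfrak M_j$ over all of $Y_i$. These rank one lattices satisfy
$$\varphi^*\mathfrak D_{j-1}=\prod_s(v-a_{j,s})^{r_{j,s}}\,\mathfrak D_j .$$

Over any coefficient ring $A$, the determinant of the étale $\varphi$-module contains at most one family of lattices satisfying this equation. Indeed, two families differ by invertible fractional ideals $I_j$ with $\varphi^*I_{j-1}=I_j$. Since $\varphi$ multiplies pole orders by $p$, neither $I_j$ nor $I_j^{-1}$ has poles. So $I_j=A[[u]]$.

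Such families are parametrized by a projective $R^{\rm fl}/\mathfrak m^i$-scheme, by [Ki2, 1.3] in rank one. Its structure map is a proper monomorphism, hence a closed immersion. So $\mathfrak D_j$ is pulled back from a local ring, over which it has a homogeneous generator. ∎

**Lemma 3.2.2.** *The bundle $\det\mathcal T$ is trivial.*

*Proof.* Let $\operatorname{Spec}A\subset Y_i$ be open. Let $\mathfrak g_{j,s}$ be the $A[[v]]$-module of graded endomorphisms of $\mathfrak M_{j,s}$. With sums over all $j$ and $1\le s\le e$, put
$$C^0=\bigoplus_{j,s}(v-a_{j,s})\,\mathfrak g_{j,s-1}\ \subset\ C^1=\bigoplus_{j,s}\mathfrak g_{j,s-1}.$$
The quotient $C^1/C^0$ is the adjoint bundle of the torsor $\tilde Y$, so its determinant is trivial.

A section of $\mathcal T$ consists of a lift of the given point to $A[\varepsilon]$, with modules $\mathfrak M'_{j,s}$, together with identifications of the deformed pairs $(\Lambda'_{j,s},F'_{j,s})$ with the constant ones. A *rigidification* is a family of graded isomorphisms
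$$\beta_{j,s}:\mathfrak M_{j,s-1}[\varepsilon]\to\mathfrak M'_{j,s-1}$$
that lift the identity and induce these identifications. Rigidifications form a torsor under $C^0$. Rigidified sections therefore form an $A$-module $\mathcal T'$, with an exact sequence
$$0\to C^0\to\mathcal T'\to\mathcal T\to0 .$$

The identifications respect $F_{j,s}$, so $\beta_{j,s}$ extends to an isomorphism $\mathfrak M_{j,s}[\varepsilon]\simeq\mathfrak M'_{j,s}$. Put $\beta_{j,0}=\varphi^*\beta_{j-1,e}$. Comparing the two trivializations of $\mathfrak M'_{j,s-1}$ defines a linear map $\delta:\mathcal T'\to C^1$ by
$$\beta_{j,s-1}^{-1}\beta_{j,s}=1+\varepsilon\delta_{j,s}.$$
On $C^0$ we have $\delta=1-\Psi$, where $(\Psi X)_{j,s}=X_{j,s-1}$ for $s>1$ and $(\Psi X)_{j,1}=\varphi^*X_{j-1,e}$.

Let $U=\bigoplus_{j,s}v^b\mathfrak g_{j,e}$. Choose $b$ so large that, on all of $Y_i$, we have $U\subset C^0$ and $v^{pb}\mathfrak g_{j,0}\subset v^{b+1}\mathfrak g_{j,e}$. Then $\Psi U\subset U$, and $\Psi^e(v^mU)\subset v^{m+1}U$ for $m\geq0$. Thus $1-\Psi$ is bijective on $U$.

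We obtain a complex of vector bundles on $Y_i$, whose formation commutes with base change:
$$0\to\mathfrak{gl}_n\otimes\mathcal O_{Y_i}\to\mathcal T'/U\xrightarrow{\ \delta\ }C^1/U\to0 .$$
The first arrow changes the basis of the Galois representation and leaves the other data constant.

We claim that this complex is exact. It suffices to check this over the residue field of each closed point, and before dividing by $U$. An element of $C^1$ prescribes how to glue the constant deformations $\mathfrak M_{j,s}[\varepsilon]$. It therefore determines a rigidified deformation of the filtered Breuil–Kisin module, up to unique isomorphism. By Theorem 2.1.1, this comes from an $L$-flat deformation of the representation, again up to unique isomorphism. The remaining datum is a lift of the basis, and these lifts form a torsor under $\mathfrak{gl}_n$. This proves the claim.

Consequently $\det\mathcal T\simeq\det(C^1/U)\otimes\det(C^0/U)^{-1}\simeq\det(C^1/C^0)$, which is trivial. ∎

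We have proved
$$\omega_Y\simeq\bigotimes_j\bigotimes_{t\in T_j}\det\,(\mathfrak M_j/\varphi^*\mathfrak M_{j-1})^{(t)}. \tag{3}$$
The individual factors need not be positive, but their product is.

**Proposition 3.2.3.** *We have $\omega_Y\simeq\mathcal N|_Y$ and $\omega_{\mathcal{GR}}\simeq\mathcal N|_{\mathcal{GR}}$.*

*Proof.* For a graded $A[[u]]$-module $W$, we have, as $A$-modules,
$$(\varphi^*W)^{(c)}=\bigoplus_{m=0}^{p-1}u^m\otimes W^{((c-m)/p)},$$
the division being in $\mathbb Z/N$. Apply this to $W=v^{-b}\mathfrak N_{j-1}/\mathfrak M_{j-1}$. The lattices $\varphi^*\mathfrak N_{j-1}$ and $\mathfrak N_j$ come from the local base ring, so their relative determinant is trivial. Hence
$$\det Q_j^{(c)}\simeq\ell_j(c)^{-1}\otimes\bigotimes_{m=0}^{p-1}\ell_{j-1}\Big(\frac{c-m}p\Big).$$

Multiply over all $j$ and all $c\in T_j$. Since $T_j=pT_{j-1}$, the factors with $m=0$ cancel all the factors $\ell_j(c)^{-1}$. Thus (3) becomes
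$$\omega_Y\simeq\bigotimes_j\bigotimes_{t\in T_j}\bigotimes_{m=1}^{p-1}\ell_j\Big(t-\frac mp\Big).$$

Given $m$, let $i\in[1,p-1]$ satisfy $iN\equiv m\pmod p$. The class $t-m/p\in\mathbb Z/N$ is represented by the integer $\lfloor t+iN/p\rfloor$. The corresponding factor is therefore $\ell(\alpha)$, where $\alpha$ is the arc containing $\frac tN+\frac ip$. As $m\mapsto i$ is a bijection, the product is $\mathcal N$.

Finally, $\mathcal{GR}$ is normal, so the proper birational map $Y\to\mathcal{GR}$ is an isomorphism outside a subset of codimension two in $\mathcal{GR}$. The second formula follows by reflexivity. ∎

### 3.3. Computation of the canonical ring

**Theorem 3.3.1.** *For every $m\ge0$,*
$$\mathcal K_m(R)=H^0(Y,\omega_Y^{\otimes m})\simeq H^0(\mathcal{GR},\mathcal N^{\otimes m}),$$
*compatibly with products. In particular, $\mathcal K(R)$ is finitely generated over $R$, and $\operatorname{Proj}\mathcal K(R)=\mathcal{GR}^\flat$.*

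*Proof.* The isomorphism follows from Proposition 3.2.3 and the normality of $\mathcal{GR}$. We prove the equality.

Let $\eta\in\mathcal K_m(R)$, viewed as a section over $Y[1/p]$. Let $y$ be a generic point of the special fibre of $Y$. That fibre is reduced, so $B=\mathcal O_{Y,y}$ is a test ring. The module $\Omega_{Y,y}$ is free of rank $d$, and a dual basis consists of derivations of $B$. Testing $\eta$ on them shows that it is regular at $y$. By normality, it extends to $Y$.

Conversely, take a test ring $B$, a map $R\to B$, and derivations $\partial_1,\dots,\partial_d$ of $B$. By properness, the map lifts to $\operatorname{Spec}B\to Y$. Let $\eta$ generate $\omega_Y$ near the image of the closed point. It suffices to prove that $\eta(\partial_1,\dots,\partial_d)\in B$.

Trivialize $\tilde Y_B\simeq H_B$, and let $B'$ be the local ring at the generic point of its special fibre. This is a test ring, with a map $\operatorname{Spec}B'\to\tilde Y$. Extend the $\partial_i$ to $B'$ by letting them kill the functions on $H$. A basis of $\operatorname{Lie}H$ gives further derivations $\xi_1,\xi_2,\dots$ of $B'$.

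Let $\tilde\eta$ be the wedge of $q^*\eta$ with the relative volume form dual to the $\xi_i$. It is a local generator of $\omega_{\tilde Y}$. Since the $\xi_i$ are vertical,
$$\tilde\eta(\partial_1,\dots,\partial_d,\xi_1,\xi_2,\dots)=\eta(\partial_1,\dots,\partial_d).$$

By (2) and Proposition 2.3.1, near the image of the closed point of $\operatorname{Spec}B'$ we can also write
$$\tilde\eta=h\cdot g^*\Big(\frac{dg_1}{g_1}\wedge\frac{dg_2}{g_2}\wedge\cdots\Big)\wedge\zeta .$$
Here $h$ is a regular function, $\zeta$ is a regular form, and the $g_i$ are nonzero rational functions on $\mathbf M$.

The group $H_E$ acts transitively on $\mathbf M_E$, so the generic point of $\operatorname{Spec}B'$ maps to the generic point of $\mathbf M$. The $g_i$ therefore pull back to elements of $B'[1/p]^\times$. By (1), $\tilde\eta$ takes values in $B'$ on derivations of $B'$. Hence $\eta(\partial_1,\dots,\partial_d)\in B'\cap B[1/p]=B$. ∎

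**Remark 3.3.2.** Suppose that the critical lattices take only finitely many values on $\overline{\mathcal{GR}}$. Then $\mathcal{GR}^\flat=\operatorname{Spec}\tilde R$, the sheaf $\omega_{\mathcal{GR}}$ is trivial, and the canonical module of $\tilde R$ is free.

This is the situation for the rings $\mathcal O[[X,Y,Z_1,Z_2,\dots]]/(XY+p^b)$, $b\in\{1,2\}$, found in [CDM1]. By (1), their canonical ring is the polynomial ring on $\frac{dX}X\wedge\bigwedge dZ_i$. The projective line of [CDM1] is thus the exceptional curve of a crepant morphism.

## 4. Applications of the method

### 4.1. Determination of the Kisin variety

Theorem 3.3.1 and §2.2 give the following.

**Corollary 4.1.1.** *Let $R$ and $R'$ be attached to data $(K,\bar\rho,\mathbf r,\tau)$ and $(K',\bar\rho',\mathbf r',\tau')$ as in §1.1, with the same coefficient ring. Every isomorphism of $\mathcal O$-algebras $R\simeq R'$ lifts uniquely to an isomorphism $\mathcal{GR}^\flat\simeq\mathcal{GR}'^\flat$.*

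*If all arcs of $\tau$ and $\tau'$ are critical, it lifts to an isomorphism $\mathcal{GR}\simeq\mathcal{GR}'$, and the two Kisin varieties are isomorphic as $k_E$-schemes.*

Now let $K$ be unramified, $n=2$, all $r_{j,1}=1$, and $\tau$ any non-scalar tame type. Then $Y=\mathcal{GR}$. Each factor of $\mathbf M$ has exactly one non-smooth point, with equation $XY=a_{j,1}$. For a point $x$ of the Kisin variety, let $\nu(x)$ be the number of factors in which $x$ lies over that point. In the terminology of [CDM1], this is the number of factors of genre II.

**Theorem 4.1.2.** *For every finite extension $k'/k_E$, the polynomial*
$$\sum_{x\in\overline{\mathcal{GR}}(k')}z^{\nu(x)}$$
*depends only on the $\mathcal O$-algebra $R$. In particular, $R$ determines the zeta function and the dimension of the Kisin variety, and of each locus where $\nu$ is constant.*

*Proof.* Let $\mathcal O'$ be the ring of integers of a finite extension of $E$ with residue field $k'$. Put $Q=\#k'$, and let $b$ be the valuation of $p$ in $\mathcal O'$.

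The set $\operatorname{Hom}_{\mathcal O}(R,\mathcal O')=Y(\mathcal O')$ is an analytic manifold of dimension $d$. Give it the measure $\max|\eta|$, where $\eta$ runs over $\mathcal K_1(R)$. The total volume depends only on $R$ and $\mathcal O'$. By Theorem 3.3.1, $\mathcal K_1(R)$ generates $\omega_Y$, so this measure is given locally by any generator of $\omega_Y$.

Lift $x$ to a point $\tilde x\in\tilde Y(k')$. By Lemma 3.1.1, the tube of $\tilde x$ is a product of $\nu(x)$ annuli $XY=a_{j,1}$ and $d+\dim H_E-\nu(x)$ open discs. A disc has volume $Q^{-1}$. An annulus has volume $(b-1)(1-Q^{-1})$ for $|dX/X|$.

The tube of $\tilde x$ is also the product of the tube of $x$ with $\dim H_E$ discs. The total volume is therefore
$$Q^{-d}\sum_{x\in\overline{\mathcal{GR}}(k')}\big((b-1)(Q-1)\big)^{\nu(x)} .$$
For fixed $k'$, the integer $b$ takes infinitely many values. These volumes thus determine the polynomial. ∎

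The equations $XY+p$ and $XY+p^2$ give the polynomials $z$ and $Q-1+2z$. These are the counts for the point and the projective line in [CDM1, Figure 1].

### 4.2. The Gorenstein property

**Theorem 4.2.1.** *Suppose that $\tau$ is scalar. Then $\mathcal K_m(R)$ is the $m$-th reflexive power of the canonical module of $\tilde R$, and the following are equivalent:*

1. *$\overline{\mathcal{GR}}$ is finite;*
2. *$\tilde R$ is Gorenstein;*
3. *$\bigwedge^d\Omega_R[1/p]$ has finite order in $\operatorname{Pic}R[1/p]$.*

*These conditions hold if $R$ is Gorenstein. Moreover, $R$ is normal and Gorenstein if and only if $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$.*

*Proof.* We have $\tilde R=H^0(\mathcal{GR},\mathcal O_{\mathcal{GR}})$. Let $X$ be a connected component of $\mathcal{GR}$, and $S$ the corresponding local factor of $\tilde R$.

The special fibre of $X$ is connected, because $X$ is proper over the complete local ring $S$. It is normal by Proposition 3.1.2. Hence $\operatorname{div}(\varpi)$ is a prime divisor on $X$. It surjects onto $\operatorname{Spec}S/\varpi$, so it is not contracted. Every other prime divisor meets the generic fibre. Thus $X\to\operatorname{Spec}S$ contracts no divisor, which proves the first assertion.

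If (1) holds, then $\mathcal{GR}=\operatorname{Spec}\tilde R$. This scheme is Cohen–Macaulay with invertible dualizing sheaf, which gives (2).

If $R$ or $\tilde R$ is Gorenstein, its canonical module is free. Inverting $p$ gives (3).

Assume (3). A positive power of $\omega_X$ is represented by a divisor supported on the special fibre. Such a divisor is a multiple of $\operatorname{div}(\varpi)$, so that power is trivial. But $\omega_X$ is ample by Proposition 3.2.3. The closed fibre is therefore finite, which is (1).

If $R$ is normal and Gorenstein, then $\mathcal{GR}\to\operatorname{Spec}R$ is finite and birational, hence an isomorphism. Conversely, suppose that $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$. The map is then finite, and a closed immersion by Nakayama's lemma. Since $R$ is $\mathcal O$-flat, it is an isomorphism, and $R$ is normal and Gorenstein. ∎

**Corollary 4.2.2.** *Let $\tau$ be scalar, $n=2$, and all $r_{j,s}=1$. Then $R$ is Gorenstein if and only if it is a complete intersection, if and only if $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$.*

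*Proof.* Caraiani, Emerton, Gee and Savitt proved that $R/\varpi$ is generically reduced in this case [CEGS2, CEGS3]. So $R$ is regular in codimension one. If it is Gorenstein, it is therefore normal, and $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$ by Theorem 4.2.1.

If $\overline{\mathcal{GR}}=\operatorname{Spec}k_E$, then $\operatorname{Spec}R=\mathcal{GR}$ is a complete intersection by Proposition 3.1.2. Complete intersections are Gorenstein. ∎

The implications (2) ⇒ (3) ⇒ (1) use only that $\mathcal N$ is ample and that the special fibre of $\mathcal{GR}$ is normal. They therefore apply to some non-scalar types.

**Example 4.2.3.** Take $K=\mathbb Q_p$, $n=2$, $r=1$, $N=p-1$ and $T=\{0,1\}$. Both arcs are critical. Let $\bar\rho$ be the scalar representation whose étale $\varphi$-module has a $\varphi$-fixed basis of degree zero, and let $\mathfrak N$ be the lattice spanned by that basis.

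A $\varphi$-stable lattice $\mathfrak M$ is contained in $\mathfrak N$. The length of $\mathfrak M/\varphi^*\mathfrak M$ is $p-1$ times that of $\mathfrak N/\mathfrak M$. The Kisin variety therefore consists of the lattices of colength one in $\mathfrak N$, and its underlying variety is $\mathbb P^1$.

Each such lattice has a homogeneous basis $(f_1,uf_2)$ in which $\varphi=\operatorname{diag}(1,v)$. It thus lies over a smooth chart $U_I$, and the special fibre of $\mathcal{GR}$ is regular. Hence $\tilde R$ is not Gorenstein.

This agrees with the behaviour of ordinary deformation rings of scalar representations in [Sn] and [CG, §4]. It conflicts with the Gorenstein assertion of Theorem 1.1.1 in the arXiv version of [LMM], which is stated for all non-scalar tame types. No result of [LMM] is used in this paper.

### 4.3. Global deformation rings

Let $F$ be a totally real field. Let $\bar\rho:G_F\to\mathrm{GL}_2(k_E)$ be totally odd and absolutely irreducible on $G_{F(\zeta_p)}$. Consider its deformations with a fixed determinant that are unramified outside a finite set and satisfy the following conditions.

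- At each $w\mid p$, they are Barsotti–Tate of regular weight. We assume that the fixed-determinant lifting ring $R_w^{\psi}$ is nonzero.
- At the other finite places, they are minimally ramified. The corresponding lifting rings are formally smooth of relative dimension three.

Let $R_F$ be the universal deformation ring. We assume that it is finite over $\mathcal O$, as modularity lifting theorems provide under their usual hypotheses [Ki3].

**Corollary 4.3.1.** *The following are equivalent:*

1. *$R_F$ is a complete intersection;*
2. *$R_F$ is Gorenstein;*
3. *for every $w\mid p$, the Kisin variety of $\bar\rho|_{G_{F_w}}$ is $\operatorname{Spec}k_E$.*

*Proof.* The standard presentation over the local rings [KW, Proposition 4.5] gives, after killing the framing variables, an isomorphism
$$R_F\simeq A/(x_1,\dots,x_m),\qquad \dim A\geq m+1,$$
where $A$ is a power series ring over $\widehat\bigotimes_{w\mid p}R_w^\psi$. By finiteness, $(\varpi,x)$ is a system of parameters of $A$, and $\dim R_F=1$. Since $p$ is odd, the ring of §1.1 at $w$ is $R_w^\psi[[X]]$.

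Assume (3). By Corollary 4.2.2, $A$ is a complete intersection. So $x$ is a regular sequence, and (1) holds. Clearly (1) implies (2).

Assume (2). Then $R_F$ is Cohen–Macaulay of dimension one, hence $\mathcal O$-flat. The primes $\mathfrak p$ of $A$ that are minimal over $(x)$ thus lie in the regular scheme $\operatorname{Spec}A[1/p]$. The associativity formula for multiplicities gives
$$e(\varpi,x;A)=\sum_{\mathfrak p}e(\varpi;A/\mathfrak p)\,\operatorname{length}(R_F)_{\mathfrak p}=\operatorname{rank}_{\mathcal O}R_F=\operatorname{length}A/(\varpi,x).$$

By [Ma, Theorem 17.11], $A$ is Cohen–Macaulay. Therefore $x$ is a regular sequence and $A$ is Gorenstein. Each map $R_w^\psi\to A$ is flat and local, so each $R_w^\psi$ is Gorenstein. Corollary 4.2.2 gives (3). ∎

When all ramification indices above $p$ are less than $p-1$, condition (3) is Raynaud's uniqueness theorem for finite flat models. Corollary 4.3.1 shows that this uniqueness, in its scheme-theoretic form, is also necessary for the complete intersection property.

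## References

- [Ba] V. Batyrev, *Birational Calabi–Yau $n$-folds have equal Betti numbers*, in New trends in algebraic geometry, Cambridge, 1999.
- [Br] C. Breuil, *Integral $p$-adic Hodge theory*, Adv. Stud. Pure Math. 36 (2002).
- [CDM1] X. Caruso, A. David, A. Mézard, *Un calcul d'anneaux de déformations potentiellement Barsotti–Tate*, arXiv:1402.2616.
- [CDM2] X. Caruso, A. David, A. Mézard, *Variétés de Kisin stratifiées et déformations potentiellement Barsotti–Tate*, J. Inst. Math. Jussieu 17 (2018).
- [CEGS1] A. Caraiani, M. Emerton, T. Gee, D. Savitt, *Local geometry of moduli stacks of two-dimensional Galois representations*, arXiv:2207.14337.
- [CEGS2] A. Caraiani, M. Emerton, T. Gee, D. Savitt, *Components of moduli stacks of two-dimensional Galois representations*, Forum Math. Sigma 12 (2024).
- [CEGS3] A. Caraiani, M. Emerton, T. Gee, D. Savitt, *The geometric Breuil–Mézard conjecture for two-dimensional potentially Barsotti–Tate Galois representations*, arXiv:2207.05235.
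- [CG] F. Calegari, D. Geraghty, *Modularity lifting beyond the Taylor–Wiles method*, Invent. Math. 211 (2018).
- [CL] A. Caraiani, B. Levin, *Kisin modules with descent data and parahoric local models*, arXiv:1510.07503.
- [Di] F. Diamond, *Kodaira–Spencer isomorphisms and degeneracy maps on Iwahori-level Hilbert modular varieties: the saving trace*.
- [dJ] A. J. de Jong, *Crystalline Dieudonné module theory via formal and rigid geometry*, Publ. Math. IHÉS 82 (1995).
- [DP] P. Deligne, G. Pappas, *Singularités des espaces de modules de Hilbert, en les caractéristiques divisant le discriminant*, Compositio Math. 90 (1994).
- [Gö] U. Görtz, *On the flatness of models of certain Shimura varieties of PEL-type*, Math. Ann. 321 (2001).
- [Ki1] M. Kisin, *Crystalline representations and $F$-crystals*, Progr. Math. 253 (2006).
- [Ki2] M. Kisin, *Potentially semi-stable deformation rings*, J. Amer. Math. Soc. 21 (2008).
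- [Ki3] M. Kisin, *Moduli of finite flat group schemes, and modularity*, Ann. of Math. 170 (2009).
- [KLS] A. Knutson, T. Lam, D. Speyer, *Positroid varieties: juggling and geometry*, Compositio Math. 149 (2013).
- [KS] K. Kansal, B. Savoie, *Non-generic components of the Emerton–Gee stack for $\mathrm{GL}_2$*, preprint, 2024.
- [KW] C. Khare, J.-P. Wintenberger, *Serre's modularity conjecture (II)*, Invent. Math. 178 (2009).
- [LMM] B. V. Le Hung, A. Mézard, S. Morra, *Local model theory for non-generic tame potentially Barsotti–Tate deformation rings*, arXiv:2311.16617.
- [Ma] H. Matsumura, *Commutative ring theory*, Cambridge, 1986.
- [MN] M. Mustață, J. Nicaise, *Weight functions on non-Archimedean analytic spaces and the Kontsevich–Soibelman skeleton*, Algebraic Geometry 2 (2015).
- [Pe] S. Peng, *On the Gorenstein property of local models for $\mathrm{GL}_n$*, arXiv:2611.34580.
- [PR1] G. Pappas, M. Rapoport, *Local models in the ramified case I. The EL-case*, J. Algebraic Geom. 12 (2003).
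- [PR2] G. Pappas, M. Rapoport, *Local models in the ramified case II. Splitting models*, Duke Math. J. 127 (2005).
- [PR3] G. Pappas, M. Rapoport, *$\Phi$-modules and coefficient spaces*, Moscow Math. J. 9 (2009).
- [Sn] A. Snowden, *Singularities of ordinary deformation rings*, Math. Z. 288 (2018).
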